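\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\A}{\mathscr A}
\newcommand{\C}{\mathscr C}
\newcommand{\M}{\mathscr M}
\newcommand{\PP}{\mathscr P}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lb}{\mathfrak b}
\newcommand{\Lu}{\mathfrak u}
\newcommand{\Lz}{\mathfrak z}
\newcommand{\ia}{\mathfrak a}
\newcommand{\eps}{\epsilon}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
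\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}

\title{On the counting problem for split abelian varieties\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $g\geq 2$, we prove that the proportion of principally polarised abelian varieties of dimension $g$ over $\FF_p$ which contain an abelian subvariety of dimension $k$ is $p^{-k(g-k)/2+o(1)}$. We also prove that the proportion whose Weil polynomial fails to have the largest possible Galois group is $p^{-(g-1)/2+o(1)}$. These results extend to every dimension the exponent found by Achter and Howe for surfaces, and give the optimal exponent in Chavdarov's theorem for the moduli space of abelian varieties. They also hold for ordinary abelian varieties over all finite fields.
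\end{abstract}

\section{Introduction}

Given an integer $g\geq 2$ and a finite field $\FF_q$ of characteristic $p$, let $\A_q$ be the set of isomorphism classes of principally polarised abelian varieties of dimension $g$ over $\FF_q$. Its cardinality is comparable to $q^d$, where
$$
d=\frac{g(g+1)}2\;.
$$
How many of its elements are {\it split}, that is, not simple? The split varieties are not the rational points of a subvariety of the moduli space, so the Lang--Weil estimates do not answer this question. It is part of a problem on Galois groups. The Weil polynomial $f_A$ of $A$ is the characteristic polynomial of its Frobenius endomorphism. The Galois group of $f_A$ embeds in $W_g=(\ZZ/2\ZZ)^g\rtimes S_g$, and we say that $A$ is {\it generic} if it is equal to $W_g$. A generic abelian variety is absolutely simple.

Chavdarov \cite{Cha} proved that almost all members of a family with large monodromy are generic, see \cite{Kow2} for the family of all principally polarised abelian varieties. When it applies, Kowalski's large sieve \cite{Kow1} bounds the proportion of exceptions by $q^{-c}$, with $c$ of order $g^{-2}$. For $g=2$, Achter and Howe \cite{AH} proved that the proportion of split surfaces is $q^{-1/2}$ up to logarithmic factors, by gluing elliptic curves along their torsion subgroups. To our knowledge, the correct exponent was not known for any $g\geq 3$. We determine it in every dimension.

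\begin{theo}\label{theo:main}
Let $g\geq 2$, and let the prime $p$ tend to $+\infty$.

\smallskip
(1) For $1\leq k\leq g-1$, the proportion of the elements of $\A_p$ having an abelian subvariety of dimension $k$ defined over $\FF_p$ is
$$
p^{-\frac{k(g-k)}2+o(1)}\;.
$$

(2) The proportions of the elements of $\A_p$ which are respectively not simple, not absolutely simple and not generic are all equal to
$$
p^{-\frac{g-1}2+o(1)}\;.
$$
\end{theo}

The exponent in (1) is half the codimension of the locus of products of principally polarised varieties of dimensions $k$ and $g-k$. Over arbitrary finite fields, we obtain the same exponents for ordinary varieties.

\begin{theo}\label{theo:ordinary}
As the prime power $q$ tends to $+\infty$, the number of ordinary elements of $\A_q$ having an abelian subvariety of dimension $k$, where $1\leq k\leq g-1$, is $q^{d-k(g-k)/2+o(1)}$. The numbers of ordinary elements which are respectively not simple, not absolutely simple and not generic are all equal to $q^{d-(g-1)/2+o(1)}$.
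\end{theo}

We do not treat nonordinary varieties over nonprime fields. For split surfaces, the estimate of \cite{AH} remains more precise than ours. In the probabilistic model of \cite[\S 2]{AH}, Theorem \ref{theo:main} suggests that a general abelian variety over $\QQ$ of dimension at least $4$ has only finitely many split reductions. The following consequence for curves is proved in Section \ref{sect:split}.

\begin{coro}\label{coro:curves}
The proportion of the curves of genus $3$ over $\FF_p$ whose Jacobian is split is $p^{-1+o(1)}$. In genus $4$, it is at most $p^{-1/2+o(1)}$. Both claims hold with ``not generic'' instead of ``split''.
\end{coro}

We count the varieties one isogeny class at a time. In Section \ref{sect:weil}, we count the exceptional Weil polynomials, adapting ideas of Bhargava \cite{Bha}. Our main tool is then the fact that no isogeny class is much larger than the square root of $\card\A_q$ (Theorem \ref{theo:isogeny}). Exact formulas for some isogeny classes with commutative endomorphism algebra are given in \cite{AAGG,How2}, and for generic ordinary classes over $\FF_p$ by Ma and Yap \cite{MY}. Here we need an upper bound for the exceptional classes, including those with repeated factors.

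This bound reduces to an estimate of the volume of the integral points of a semisimple conjugacy class in $\GSp_{2g}(\QQ_\ell)$. The uniform estimates of \cite[Appendices A, B]{ShTe} lose an unspecified power of $\ell$, which is too much for our purpose. The results of \cite{CGH} on fibres of morphisms concern, in this setting, the regular classes. We prove the estimate we need in Sections \ref{sect:definable} and \ref{sect:classes}, by comparison with an algebraically closed valued field. Section \ref{sect:isogeny} deduces the bound on isogeny classes, and Section \ref{sect:split} gives the lower bounds.

Unless otherwise stated, the constants implied by $\ll$ and $\asymp$ depend only on $g$ and on an arbitrary $\eps>0$, whose value may change from line to line. In particular, they never depend on a prime. We often use that a nonzero integer $m$ has $\ll |m|^\eps$ divisors, and that $c^{\,\card\{\ell\;:\;\ell\mid m\}}\ll_c|m|^\eps$ for every constant $c\geq1$.

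\section{Counting Weil polynomials}\label{sect:weil}

For $1\leq n\leq g$ and $H\geq 2$, let $\PP_n(H)$ be the set of polynomials
$$
h=y^n+a_1y^{n-1}+\dots+a_n\in\ZZ[y]
$$
whose complex roots have modulus at most $H$. Since $a_i\ll H^i$, it has $\ll H^{d_n}$ elements, where $d_n=n(n+1)/2$. The Weil polynomial of an abelian variety $A$ of dimension $n$ over $\FF_q$ is
$$
f_A(x)=x^n\,h_A(x+q/x),\qquad\text{where } h_A\in\PP_n(2\sqrt q)\;.
$$

\begin{prop}\label{prop:symmetric}
(1) For $1\leq k<n$, there are $\ll H^{d_n-k(n-k)}$ elements of $\PP_n(H)$ with a factor of degree $k$ in $\ZZ[y]$.

(2) All but $\ll H^{d-g+1+\eps}$ elements of $\PP_g(H)$ are irreducible with Galois group $S_g$.
\end{prop}

The sieve by ramified primes and the double discriminant used below come from \cite{Bha}, where all coefficients have the same size. The use of successive minima goes back to Schmidt \cite{Sch}.

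\medskip
\dem Claim (1) follows from $d_k+d_{n-k}=d_n-k(n-k)$. In (2), we may hence assume that $h$ is irreducible. Let $K=\QQ(\theta)$, where $h(\theta)=0$. The {\it size} of an algebraic number is the largest modulus of its conjugates. A field of degree $a\leq g$ contains $\ll Y^a$ integers of size at most $Y\geq1$.

\medskip\noindent{\it Imprimitive groups.} Assume that $K$ has a proper subfield $K_1\neq\QQ$, which we choose minimal. Let $a=[K_1:\QQ]$ and $b=g/a$. The minimal polynomial $y^b+c_1y^{b-1}+\dots+c_b$ of $\theta$ over $K_1$ determines $h$, and $c_i$ is an integer of size $\ll H^i$. Let $j$ be the first index with $c_j\notin\QQ$, so that $K_1=\QQ(c_j)$. Choosing $c_j$ first, we find $\ll H^e$ possibilities, where
$$
e=\sum_{i<j}i+j\,\frac{a(a+1)}2+a\sum_{j<i\leq b}i\;\leq\;\frac{g(a+b)}2\;.
$$
If $g\geq6$, then $a+b\leq g-1$, so that $e\leq d-g+1$. If $g=4$, then $e=7=d-g+1$ for both values of $j$.

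\medskip\noindent{\it Primitive groups.} Let $E(H)$ be the number of irreducible $h\in\PP_g(H)$ with primitive Galois group other than $S_g$. We may assume that $g\geq3$. Let $\lambda(K)$ be the least size of an element of $O_K-\ZZ$. This is the second successive minimum of $O_K$, the first one being $1$. By Minkowski's theorem, $|\disc K|\gg\lambda(K)^{2(g-1)}$. Fix $\delta\in(0,1)$. We first prove that
\begin{equation}\label{eq:large}
\text{the contribution of } \lambda(K)>H^{1-\delta} \text{ to } E(H) \text{ is } \ll H^{d-(g-1)(1-\delta)+\eps}\;.
\end{equation}

A prime $\ell>g$ is at most tamely ramified in $K$. If $i(\ell)$ is its exponent in $\disc K$, then $h$ has at most $g-i(\ell)$ distinct roots modulo $\ell$. Moreover $i(\ell)\neq1$, since a primitive group containing a transposition is $S_g$. For $1\leq j\leq g-1$, let $C_j$ be the product of the primes $\ell>g$ with $i(\ell)\geq j$, and let $C=C_1=C_2$. The integer $\prod_jC_j$ is squarefull. The exponents of the primes $\ell\leq g$ in $\disc K$ being bounded, it is $\gg H^{2(g-1)(1-\delta)}$.

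Assume that $C>H^{g-1}$. As a polynomial in $a_g$, we have
$$
\disc h=\pm g^g\prod_{h'(c)=0}h(c)\;,
$$
which has degree $g-1$. Let $R\in\ZZ[a_1,\dots,a_{g-1}]$ be its discriminant. If $\ell\mid C$, then $\gcd(h,h')$ has degree at least $2$ modulo $\ell$. Hence two factors of the above product vanish modulo $\ell$, and $C\mid R$. For fixed $a_1,\dots,a_{g-2}$, the polynomial $R$ in $a_{g-1}$ is nonzero, since the critical values of $h$ are distinct when $a_{g-1}$ is large. Hence the case $R=0$ contributes $\ll H^{d-g+1}$. If $R\neq0$, then $a_1,\dots,a_{g-1}$ leave $\ll H^\eps$ choices for $C$. As $C\mid\disc h$, they leave $\ll H^\eps$ classes modulo $C$ for $a_g$, and hence $\ll H^{1+\eps}$ values of $a_g$. This contributes $\ll H^{d-g+1+\eps}$.

Assume now that $C\leq H^{g-1}$. Modulo a prime $\ell>g$, there are only boundedly many monic polynomials of degree $g$ with exactly $r$ distinct roots and given $a_1,\dots,a_r$. Indeed, for given multiplicities $m_i$, the roots $x_i$ solve a system $\sum_im_ix_i^s=p_s$ for $1\leq s\leq r$. Its Jacobian $\pm r!\prod_i m_i\prod_{i<i'}(x_i-x_{i'})$ is nonzero, and B\'ezout's theorem applies. Therefore $a_1,\dots,a_{g-j}$ leave $\ll H^\eps$ classes modulo $C_j$ for $a_{g-j+1}$. A given sequence $(C_j)$ thus contributes
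$$
\ll H^{d+\eps}\prod_{j=1}^{g-1}\min\{C_j,H^{g-j+1}\}^{-1}\;.
$$
The sequences with $C_j\leq H^{g-j+1}$ for all $j$ satisfy the bound in \eqref{eq:large}, since the sum of the inverses of the squarefull integers larger than $X$ is $\ll X^{-1/2}$. For any other sequence, we have $C_j>H^{g-j+1}$ for some $j\geq3$. The minima with indices $2,\dots,j$ are then at least $H^{g-j+1}$, and the first minimum is $C$. As $(j-1)(g-j+1)\geq g-1$, this sequence contributes $\ll H^{d-g+1+\eps}/C$. There are $\ll H^\eps$ sequences for each $C$, and \eqref{eq:large} follows.

Now let $Y\geq 1$ be a power of $2$, and consider the fields $K$ with $Y/2<\lambda(K)\leq Y$. An integer realising $\lambda(K)$ generates $K$, by primitivity. Its translates by $0,\dots,Y-1$ have size at most $2Y$ and distinct minimal polynomials. Hence there are at most $E(2Y)/Y$ such fields. If $Y\leq 2H$, each of them contains $\ll H(H/Y)^{g-1}$ integers of size at most $H$, by the usual lattice point bound in terms of successive minima. Therefore
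$$
E(H)\ll H^{d-(g-1)(1-\delta)+\eps}+\sum_{Y\leq2H^{1-\delta}}E(2Y)\,(H/Y)^g\;,
$$
where $Y$ ranges over the powers of $2$. Let $\eta=\limsup\frac{\ln E(H)}{\ln H}\leq d$. If $\eta>g$, the last sum has exponent at most $g+(1-\delta)(\eta-g)<\eta$, so that $\eta\leq d-(g-1)(1-\delta)$. Letting $\delta\to0$, we get $\eta\leq\max\{g,d-g+1\}=d-g+1$.
\cqfd

From now on, $H=2\sqrt q$. For $h\in\PP_n(H)$ with roots $y_i$, let
$$
P(h)=\prod_i(y_i^2-4q)=h(2\sqrt q)\,h(-2\sqrt q)=u^2-4q\,v^2\;,
$$
where $u=a_n+4q\,a_{n-2}+\cdots$ and $v=a_{n-1}+4q\,a_{n-3}+\cdots$, with $a_0=1$. The equation $v=0$ is impossible if $n=1$, and determines $a_{n-1}$ from the previous coefficients otherwise.

\begin{lemm}\label{lem:norm}
Fix $a_1,\dots,a_{n-1}$ with $v\neq0$, and $m\in\ZZ-\{0\}$. There are $\ll H^\eps$ values of $a_n$ such that $h\in\PP_n(H)$ and $P(h)\in m\,\QQ^{\times2}$.
\end{lemm}

\dem We may assume that $m$ is squarefree. Then $u^2-mw^2=4qv^2\neq0$ for some $w\in\ZZ$, and $u$, $mw^2$ are bounded by a power of $H$. If $m=1$, we apply the divisor bound. Otherwise, $\QQ(\sqrt m)$ has $\ll H^\eps$ ideals of norm $4qv^2$. Each of them has $\ll\ln H$ generators of the required size, since a fundamental unit, if there is one, is at least $\frac{1+\sqrt5}2$.
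\cqfd

Reciprocal polynomials with all coefficients of the same size are studied in \cite{ABO}. The version that we need is the following one.

\begin{prop}\label{prop:hyperoct}
For all but $\ll H^{d-g+1+\eps}$ elements $h\in\PP_g(H)$, the polynomial $x^gh(x+q/x)$ has Galois group $W_g$.
\end{prop}

\dem By Proposition \ref{prop:symmetric}, we may assume that $h$ is irreducible with Galois group $S_g$. Omitting at most one polynomial, we have $P=P(h)\neq0$. Let $\widetilde K$ be the splitting field of $h$. If the Galois group is not $W_g$, then by Kummer theory, the space $V\subset\FF_2^{\,g}$ of relations between the $y_i^2-4q$ modulo the squares of $\widetilde K$ is nonzero. Since $V$ is invariant under $S_g$, either it contains $(1,\dots,1)$, or $g\geq3$ and it contains every vector with exactly two nonzero entries.

We claim that the squarefree part $m$ of $P$ divides $\disc h$. Otherwise, let $\ell$ be a prime dividing $m$ but not $\disc h$. It is unramified in $\widetilde K$, and the $y_i$ are distinct modulo a place above $\ell$. The valuations of the $y_i^2-4q$ at this place have an odd sum, and at most two of them are nonzero. This excludes both possibilities for $V$.

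Hence $m$ divides the resultant of $P$ and $\disc h$ with respect to $a_g$, which is, up to sign,
$$
R'=\disc\big(h-h(2\sqrt q)\big)\;\disc\big(h-h(-2\sqrt q)\big)\in\ZZ[q,a_1,\dots,a_{g-1}]\;.
$$
For $y_0=\pm2\sqrt q$, we have $h-h(y_0)=(y-y_0)(h_0+a_{g-1})$, where $h_0$ is monic of degree $g-1$ and independent of $a_{g-1}$. This polynomial is separable for large $a_{g-1}$. Thus, given $a_1,\dots,a_{g-2}$, only boundedly many values of $a_{g-1}$ satisfy $vR'=0$. They contribute $\ll H^{d-g+1}$. If $vR'\neq0$, there are $\ll H^\eps$ choices for $m$, and then $\ll H^\eps$ choices for $a_g$ by Lemma \ref{lem:norm}. This contributes $\ll H^{d-g+\eps}$.
\cqfd

\section{The volume of definable sets}\label{sect:definable}

In this section, we fix a prime $\ell$ and an algebraically closed valued extension $\Omega$ of $\QQ_\ell$ with $|\ell|=1/\ell$ and $|\Omega^\times|=(0,+\infty)$. All absolute values are real valued. The Haar measure $\Vol$ gives mass $1$ to $\ZZ_\ell^n$.

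A subset $S$ of $\Omega^n$ has {\it complexity at most $c$} if it is a Boolean combination of at most $c$ sets $\{|P|\leq|Q|\}$, where $P,Q$ are polynomials over $\Omega$ of degree at most $c$. The same conditions define $S(L)$ for every valued extension $L$ of $\Omega$. The theory of algebraically closed, nontrivially valued fields eliminates quantifiers, see \cite{Rob} and \cite[Theorem 7.1]{HHM}. Hence a set defined by a first order formula, with arbitrary parameters, has complexity bounded in terms of the formula only, independently of $\ell$. Moreover, first order statements remain true in algebraically closed valued extensions.

The following result bounds the volume of the rational points of $S$ by a quantity computed at a single transcendental point. It is in the spirit of the geometric volumes of \cite{HK} and of the norms on differential forms of \cite{Tem}. The constants in this section may depend on $n$ and $c$.

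\begin{prop}\label{prop:generic}
Let $S$ be a subset of the closed unit polydisc of $\Omega^n$, of complexity at most $c$, with $\delta=\Vol(S\cap\ZZ_\ell^n)>0$. There exist a valued extension $L$ of $\Omega$, a point $x\in S(L)$ and $\Omega$-derivations $\partial_1,\dots,\partial_n$ of $L$ such that

\smallskip
(1) $|\det(\partial_ix_j)|\gg\delta^{1+\eps}$;

(2) on every valued extension of $L$ of degree at most $m$, the extended derivations satisfy $|\partial_iy|\ll_m|y|$.
\end{prop}

\dem A subset of $\Omega$ is {\it $r$-thick} if it contains a closed disc of radius $r$. Inductively, $S$ is {\it $(r_1,\dots,r_n)$-thick} if the set of $x_1$ whose fibre $S_{x_1}$ is $(r_2,\dots,r_n)$-thick is $r_1$-thick. This is a first order condition, with parameters $\rho_i\in\Omega$ such that $|\rho_i|=r_i$.

\medskip\noindent{\it Step 1. The set $S$ is thick for radii $r_i\in2^{-\mathbb N}$ with $r_1\cdots r_n\gg\delta^{1+\eps}$.}

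If $n=1$, let $Z$ be the set of roots of the nonzero polynomials defining $S$. The points of $\ZZ_\ell$ at distance at most $r$ from $Z$ have measure at most $r\card Z$. Hence, for some $r\in 2^{-\mathbb N}$ with $r\gg\delta$, there is a point of $S$ at distance more than $r$ from $Z$. The absolute values of these polynomials are constant on the closed disc of radius $r$ around this point. This disc is therefore contained in $S$.

If $n\geq2$, let $\varphi(x_1)=\Vol(S_{x_1}\cap\ZZ_\ell^{n-1})$. If $\varphi(x_1)\geq\delta/2$, then by induction, $S_{x_1}$ is thick for a tuple $r'=(r_2,\dots,r_n)$ with product $\gg\delta^\eps\varphi(x_1)$. Only $\ll(1+|\ln\delta|)^{n-1}\ll\delta^{-\eps}$ tuples can occur. Let $Y_{r'}\subset\Omega$ be the set of points with $r'$-thick fibre. The integral of $\varphi$ on $\{\varphi\geq\delta/2\}$ is at least $\delta/2$, so that some $r'$ satisfies
$$
r_2\cdots r_n\,\Vol(Y_{r'}\cap\ZZ_\ell)\gg\delta^{1+2\eps}\;.
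$$
Since $Y_{r'}$ has bounded complexity, the case $n=1$ concludes.

\medskip\noindent{\it Step 2. Construction of the point.}

Let $L_0$ be a valued extension of $\Omega$. A nonempty subset of $\overline{L_0}$ of bounded complexity, defined over $L_0$, contains a point of bounded degree over $L_0$. Indeed, let $Z$ be as above, which we may assume nonempty. Let $y$ be a point of the set and $z\in Z$ a root closest to $y$. Since $\Omega$ has full value group and infinite residue field, there exists $\rho\in\Omega$ with $|\rho|=|y-z|$ and
$$
|z+\rho-z'|=\max\{|y-z|,|z-z'|\}=|y-z'|\quad\text{for all }z'\in Z\;.
$$
Then $z+\rho$ belongs to the set.

Start with $L_0=\Omega$. Assume that $x_1,\dots,x_{j-1}\in L_{j-1}$ have been chosen with $(r_j,\dots,r_n)$-thick fibre over $\overline{L_{j-1}}$. We may choose a disc of radius $r_j$ witnessing this, with centre $c_j$ of bounded degree over $L_{j-1}$. Let $L_j=L_{j-1}(c_j)(\tau_j)$, where $\tau_j$ is an indeterminate, with the Gauss absolute value, and let $x_j=c_j+\rho_j\tau_j$. As first order statements pass to $\overline{L_j}$, the construction continues.

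We obtain $x\in S(L)$, where $L=L_n$ has bounded degree over $M_0=\Omega(\tau_1,\dots,\tau_n)$ and induces the Gauss absolute value on $M_0$. Let $\partial_i=\partial/\partial\tau_i$. Since $c_j$ is algebraic over $\Omega(\tau_1,\dots,\tau_{j-1})$, the matrix $(\partial_ix_j)$ is triangular with diagonal entries $\rho_j$. This proves (1).

\medskip\noindent{\it Step 3. The norm of the derivations.}

On $M_0$, we have $|\partial_iy|\leq|y|$. Let $M$ be a finite Galois extension of $M_0$, with an extension of the absolute value, and let $M_1$ be the inertia field. The valuation ring of $M_1$ is ind-\'etale over that of $M_0$ (see \cite[Ch.~X]{Ray}), hence is preserved by $\partial_i$. Every nonzero element of $M_1$ is the product of a unit by an element of $\Omega$. Thus $|\partial_iy|\leq|y|$ on $M_1$.

The inertia group is solvable (see \cite[Ch.~5]{EP}) and acts by isometries. Hence $M/M_1$ is a tower of Kummer extensions $M'(\beta)/M'$ of prime degrees $s$, with $\beta^s\in M'$. If $y=\sum_{j<s}y_j\beta^j$ with $y_j\in M'$, averaging over the Galois group gives $|y_j\beta^j|\leq|y|/|s|$. Furthermore $\partial_i\beta/\beta=\partial_i(\beta^s)/(s\beta^s)$. Each step of the tower therefore multiplies the norm of $\partial_i$ by at most $|s|^{-2}\leq s^2$. The norm of $\partial_i$ on $M$ is thus at most $[M:M_0]^2$. Taking Galois closures proves (2).
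\cqfd

\section{The geometry of symplectic conjugacy classes}\label{sect:classes}

We keep $\ell$ and $\Omega$. Let $G=\Sp_{2g}$, defined by a standard antidiagonal form. Let $B$ and $U$ be its upper triangular and upper unipotent subgroups, and let $\Lg,\Lb,\Lu$ be the Lie algebras. Let $T$ be the diagonal torus of $\GSp_{2g}$. We endow $\Lg$ with the form $\tr(YY')$.

In this section, we fix a semisimple $\gamma\in\GSp_{2g}(\QQ_\ell)$ with integral entries and multiplier $q$. Its geometric conjugacy class $\C$ under $G$ is a smooth closed subvariety of the space of matrices. It is cut out by the multiplier, the characteristic polynomial and the minimal polynomial of $\gamma$. Let $n=2N\leq 2g^2$ be its dimension. For $X\in\C$, let $\Lz_X$ be the centraliser of $X$ in $\Lg$, so that $\Lz_X^\perp=(1-\Ad X)\Lg$. Let
$$
D=\det(1-\Ad\gamma\mid\Lz_\gamma^\perp)=\prod_{\alpha(\gamma)\neq1}(1-\alpha(\gamma))\qquad\text{and}\qquad\Delta=q^{4g^2}D\;,
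$$
where $\alpha$ ranges over the roots. As every $q\,\alpha(\gamma)$ is integral, $\Delta\in\ZZ_\ell-\{0\}$. Over any valued extension of $\QQ_\ell$, we define a $G$-invariant density on $\C$ by
$$
|\omega|\big([Y_1,X],\dots,[Y_n,X]\big)=\big|D\,\det(\tr Y_iY_j)\big|^{1/2}\qquad(Y_i\in\Lz_X^\perp)\;.
$$

\begin{theo}\label{theo:local}
Uniformly in $\ell$ and $\gamma$, we have
$$
\int_{\C(\QQ_\ell)\,\cap\, M_{2g}(\ZZ_\ell)}|\omega|\;\ll\;|q|^{-d/2}\,|\Delta|^{-\eps}\;.
$$
\end{theo}

We first prove a pointwise version over $\Omega$, where the eigenvalues of $\gamma$ are available.

\begin{prop}\label{prop:pointwise}
Let $L$ be a valued extension of $\Omega$, let $X\in\C(L)$ have integral entries, and let $\partial_1,\dots,\partial_n$ be $\Omega$-derivations of $L$ with $|\partial_iy|\leq c\,|y|$ for all $y\in L$. Then
$$
|\omega|(\partial_1X,\dots,\partial_nX)\leq c^n\,|q|^{-d/2}\;.
$$
\end{prop}

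\dem Rescaling the derivations, we assume that $c=1$. We call an $\Omega$-derivation of norm at most $1$ {\it contracting}. We will enlarge $L$ in Step 1, and $O$ denotes its valuation ring. For $O$-lattices $\Lambda\subset\Lambda'$, the index $[\Lambda':\Lambda]\geq1$ is the absolute value of the determinant of a basis of $\Lambda'$ in a basis of $\Lambda$.

\medskip\noindent{\it Step 1. A generic invariant flag.}

We choose integral vectors $v_1,\dots,v_g$ inductively. Let $F$ be the span of $v_1,\dots,v_{i-1}$, which is isotropic and invariant under $X$. Choose an eigenvalue $t_i\in\Omega$ of $X$ on $F^\perp/F$. Choose $e_{i,0},\dots,e_{i,m_i}\in F^\perp\cap O^{2g}$ whose images form a basis of the integral points of the corresponding eigenspace. Adjoin indeterminates $\sigma_{i,1},\dots,\sigma_{i,m_i}$ to $L$, with the Gauss absolute value, and let
$$
v_i=e_{i,0}+\sum_{a=1}^{m_i}\sigma_{i,a}\,e_{i,a}\;.
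$$
On the final field, extend the $\partial_j$ by $\partial_j\sigma_{i,a}=0$, and let $\partial_{i,a}=\partial/\partial\sigma_{i,a}$. All these derivations are contracting.

Let $\kappa\in G(O)$ have $v_1,\dots,v_g$ as first columns. Then $b=\kappa^{-1}X\kappa$ is integral and upper triangular, with diagonal part $t\in T(\Omega)$. Being semisimple, it is conjugate to $t$ under $U$. Let $\Lz=\Lz_b$ and
$$
\Lu'=\Lu\cap\Lz^\perp=(1-\Ad b)\Lu\;.
$$
This is an isotropic subspace of dimension $N$ of $\Lz^\perp$. For every $\Omega$-derivation $\partial$, we have
\begin{equation}\label{eq:derive}
\kappa^{-1}(\partial X)\kappa\;b^{-1}=(1-\Ad b)(\kappa^{-1}\partial\kappa)+(\partial b)\,b^{-1}\;.
\end{equation}
The left hand side lies in $\Lz^\perp$, since $\partial X$ is tangent to $\C$. As $\partial t=0$, it follows that $(\partial b)b^{-1}\in\Lu'$.

Let $A_{i,a}=\kappa^{-1}\partial_{i,a}\kappa\in\Lg(O)$. We claim that
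\begin{equation}\label{eq:saturate}
\Lg(O)\cap(\Lb+\Lz)=\Lb(O)+\sum_{i,a}O\,A_{i,a}\;.
\end{equation}
Since $\partial_{i,a}X=0$, Equation \eqref{eq:derive} gives $(1-\Ad b)A_{i,a}\in\Lu'$, so that $A_{i,a}\in\Lb+\Lz$. The number $\sum m_i$ of these elements is the number of positive roots trivial on $t$, which is the dimension of $(\Lb+\Lz)/\Lb$. It remains to check that their reductions to the residue field are independent modulo $\Lb$. We have $\partial_{i,a}v_j=0$ for $j<i$ and $\partial_{i,a}v_i=e_{i,a}$. In a nontrivial relation, take the least index $i$ that occurs, and evaluate at the $i$-th basis vector. We obtain a nontrivial combination of $e_{i,1},\dots,e_{i,m_i}$ lying in the span of $v_1,\dots,v_i$ over the residue field. This is impossible, and \eqref{eq:saturate} follows.

\medskip\noindent{\it Step 2. There is a lattice $\M\supset\Lu(O)$ in $\Lu$ which contains $(1-\Ad b)\Lb(O)$, contains $(\partial b)b^{-1}$ for every contracting $\partial$, and satisfies}
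\begin{equation}\label{eq:index}
[\M:\Lu(O)]\leq|q|^{-d/2}\prod_{\alpha>0}|\alpha(t)|^{1/2}\;.
\end{equation}

We fold a geodesic of the building onto an apartment, as in the path models of \cite{GL,KM}. Let $K=\GSp_{2g}(O)$. The Cartan decomposition gives $b\in\kappa'aK$, with $\kappa'\in K$ and
$$
a=\operatorname{diag}(a_1,\dots,a_g,q/a_g,\dots,q/a_1)\in T(\Omega),\qquad|q|\leq|a_i|\leq1\;.
$$
The homomorphism $|\cdot|:\Omega^\times\to(0,+\infty)$ splits, its kernel being divisible. Hence there is a homomorphism $s\mapsto a(s)$ from $\RR$ to $T(\Omega)$ with $|\chi(a(s))|=|\chi(a)|^s$ for every character $\chi$. The path $y(s)=\kappa'a(s)K$, for $0\leq s\leq1$, joins $K$ to $bK$.

Fix $s$ and a sign. There is a standard Iwahori subgroup of $K$ each of whose elements $\iota$ satisfies $a(-\eta)\,\iota\,a(\eta)\in K$ for all small enough $\eta$ of this sign. Indeed, we order the basis so that the entries enlarged by this conjugation lie in the maximal ideal. The Iwasawa and Bruhat decompositions give $\kappa'a(s)=b'w\iota$, where $b'$ is an upper triangular similitude, $w$ represents an element of the Weyl group, and $\iota$ lies in this Iwahori subgroup. Therefore
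$$
y(s+\eta)=b'\,\big(w\,a(\eta)\,w^{-1}\big)K
$$
for all small $\eta$ of this sign.

By compactness, there are $0=s_0<\dots<s_r=1$, upper triangular similitudes $b_j$ and Weyl conjugates $z_j$ of $a(s_j-s_{j-1})$ such that $y(s_{j-1})=b_jK$ and $y(s_j)=b_jz_jK$. Hence $b=u_0z_1u_1\cdots z_ru_r$, with $u_j\in K$ upper triangular. Move the diagonal parts of the $u_j$ to the right. Their product lies in $T(\Omega)\cap K$, because $t$ and the $z_j$ lie in $T(\Omega)$, and we absorb it in $z_r$. We may thus assume that $u_j\in U(O)$, and then $t=z_1\cdots z_r$.

Let $\beta_0=1$ and $\beta_j=\beta_{j-1}u_{j-1}z_j$, and define
$$
\M=\sum_{j=0}^r\Ad(\beta_j)\,\Lu(O)\;.
$$
If $\partial$ is contracting, then $(\partial b)b^{-1}=\sum_j\Ad(\beta_j)\big((\partial u_j)u_j^{-1}\big)\in\M$. If $A\in\Lb(O)$ is diagonal, then $(1-\Ad b)A=\sum_j\Ad(\beta_j)(A-\Ad(u_j)A)\in\M$. If $A\in\Lu(O)$, then both $A$ and $\Ad(b)A$ lie in $\M$. Finally, adding the summands of $\M$ one at a time, we get
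$$
[\M:\Lu(O)]\leq\prod_{j=1}^r\prod_{\alpha>0}\max\{1,|\alpha(z_j)|\}=\prod_{\alpha>0}|\alpha(t)|^{1/2}\;\prod_{\alpha>0}\max\{|\alpha(a)|,|\alpha(a)|^{-1}\}^{1/2}\;.
$$
The equality uses that the last product, as a function of $a$, is invariant under the Weyl group and multiplicative along $s\mapsto a(s)$ for $s\geq0$. In this product, each of the $g$ roots $a_i^2/q$ contributes at most $|q|^{-1/2}$. So does each of the $g(g-1)/2$ pairs of roots $\{a_i/a_j,\,a_ia_j/q\}$. This proves \eqref{eq:index}.

\medskip\noindent{\it Step 3. Conclusion.}

Let $\M'=\M\cap\Lu'$ and
$$
\Y=\{Y\in\Lz^\perp\;:\;(1-\Ad b)Y\in(1-\Ad b)\Lg(O)+\M'\}\;.
$$
By \eqref{eq:derive}, we have $\kappa^{-1}(\partial_iX)\kappa\in[\Y,b]$. It is hence enough to bound $|D\det(\tr Y_iY_j)|^{1/2}$ for a basis $(Y_i)$ of the lattice $\Y$.

Let $A\in\Lg(O)$ satisfy $(1-\Ad b)A\in\Lu'$. Then $A\in\Lb+\Lz$. We have $(1-\Ad b)A_{i,a}=-(\partial_{i,a}b)b^{-1}$, so that \eqref{eq:saturate} and Step 2 give $(1-\Ad b)A\in\M'$. Therefore
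$$
(1-\Ad b)(\Y\cap\Lu')=\M'\;.
$$
Moreover, every $Y\in\Y$ lies in $\Lg(O)+\Lz+\Lu'$, so that $\tr(Ye)\in O$ for all $e\in\Lu'(O)=\Lu'\cap\Lg(O)$. Choose a basis of $\Y$ starting with a basis of $\Y\cap\Lu'$. Since $\Lu'$ is isotropic of half dimension, we obtain
$$
|\det(\tr Y_iY_j)|^{1/2}\leq\frac{[\M':\Lu'(O)]}{|\det(1-\Ad b\mid\Lu')|}\leq\frac{[\M:\Lu(O)]}{|\det(1-\Ad b\mid\Lu')|}\;.
$$
Pairing opposite roots gives $|D|^{1/2}=|\det(1-\Ad b\mid\Lu')|\prod_{\alpha>0}|\alpha(t)|^{-1/2}$. The result follows from \eqref{eq:index}.
\cqfd

\noindent{\bf Proof of Theorem \ref{theo:local}.} We may assume that $n>0$. For every set $I$ of $n$ matrix entries, let $x_I:\C\to\mathbb A^n$ be the projection and let $p_I=|dx_I|/|\omega|$. Each fibre of $x_I$ has boundedly many points with $p_I\neq0$, by B\'ezout's theorem.

Let $X\in\C$ be integral, and let $(Y_i)$ be a basis of the integral points of $\Lz_X^\perp$. Then $|\omega|([Y_1,X],\dots,[Y_n,X])\leq|D|^{1/2}$. Since $[Y,X]=((1-\Ad X)Y)X$ and $qX^{-1}$ is integral, some coordinate of $\bigwedge_i[Y_i,X]$ has absolute value at least $|D||q|^n$. Hence
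$$
\max_Ip_I(X)\geq|D|^{1/2}|q|^n\geq|\Delta|^{1/2}\;.
$$

The points with $p_I>1/2$ contribute $\ll1$ to the integral. For $1\leq j\leq\log_2|\Delta|^{-1/2}$, let $\C_{I,j}$ be the set of integral points of $\C(\Omega)$ with $2^{-j-1}<p_I\leq2^{-j}$. Its projection $S=x_I(\C_{I,j})$ is defined by one of finitely many first order formulas, depending only on $g$, with parameters. It therefore has bounded complexity. By a change of variables, $\C_{I,j}$ contributes $\ll2^j\delta$ to the integral, where $\delta=\Vol(S\cap\ZZ_\ell^n)$.

If $\delta>0$, let $L$, $x$ and $\partial_i$ be given by Proposition \ref{prop:generic}. There exists $X\in\C_{I,j}(\overline L)$ above $x$. Its conjugates over $L$ lie in the same fibre and satisfy $p_I\neq0$, so that $X$ has bounded degree over $L$. Applying Proposition \ref{prop:pointwise} to the field $L(X)$, we get
$$
\delta^{1+\eps}\ll|\det(\partial_ix_{i'})|=p_I(X)\,|\omega|(\partial_1X,\dots,\partial_nX)\ll2^{-j}|q|^{-d/2}\;.
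$$
Thus $2^j\delta\ll2^{\eps j}|q|^{-d/2}$. We conclude by summing over $I$ and $j$.
\cqfd

\section{Counting in isogeny classes}\label{sect:isogeny}

Let $\A_q^*$ be $\A_q$ if $q$ is prime, and the set of ordinary elements of $\A_q$ otherwise.

\begin{theo}\label{theo:isogeny}
For every polynomial $f$, we have
$$
\card\{(A,\lambda)\in\A_q^*\;:\;f_A=f\}\ll q^{d/2+\eps}\;.
$$
\end{theo}

The expression of such counts by orbital integrals is due to Langlands and Kottwitz \cite{Kot}, see also \cite{AAGG,MY}.

\medskip
\dem For $(A,\lambda)\in\A_q^*$ and $\ell\neq p$, let $T_\ell$ be the Tate module of $A$. If $q=p$, let $T_p$ be its covariant Dieudonn\'e module. Otherwise, $A$ is ordinary, and we let $T_p$ be the direct sum of the modules of homomorphisms over $\overline{\FF}_p$ from $\QQ_p/\ZZ_p$ and from $\mu_{p^\infty}$ to $A[p^\infty]$, as in \cite{Del,How1}. In all cases, $T_\ell$ is a free $\ZZ_\ell$-module of rank $2g$, with a perfect alternating form. The Frobenius endomorphism $\pi$ acts on it as a semisimple linear similitude, with multiplier $q$ and characteristic polynomial $f$. This is the only place where we use the restriction to $\A_q^*$.

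By Tate's theorem \cite{Tat,WM}, the isogeny class of $A$ is determined by $f$, and $\End(A)\otimes\QQ_\ell$ is the commutant of $\pi$ on $V_\ell=T_\ell\otimes\QQ_\ell$ for every $\ell$.

The numbers $D\in\QQ^\times$ and $\Delta\in\ZZ-\{0\}$ attached to $\pi$ in Section \ref{sect:classes} depend only on $f$. All roots of $f$ have the same modulus, so that
\begin{equation}\label{eq:archimedean}
|D|_\infty\leq2^{2g^2}\;.
\end{equation}
In particular $|\Delta|_\infty\ll q^{4g^2}$. Let $\Sigma$ be the set of primes dividing $2\Delta$. It contains $p$, and $c^{\card\Sigma}\ll_cq^\eps$ for every constant $c\geq 1$.

The ratio of two distinct eigenvalues of $\pi$ is the value of a root of $G$. Hence $\ZZ_\ell[\pi]$ is \'etale over $\ZZ_\ell$ if $\ell\notin\Sigma$. For such $\ell$, a self-dual lattice stable under $\pi$ is a sum of unimodular Hermitian or alternating modules over unramified rings, and these are classified by their ranks. Its isomorphism class, with the form and the action of $\pi$, therefore depends only on $f$.

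\medskip\noindent{\it Classes of polarisations.} Fix $(A,\lambda)$ with $f_A=f$, and let $I$ be the unitary group of $\End(A)\otimes\QQ$ for the Rosati involution. Then $I(\RR)$ is compact, and $I_{\QQ_\ell}$ is the centraliser of $\pi$ in $\Sp(V_\ell)$. The group $I$ is a product of at most $g$ restrictions of scalars. There is one unitary group for each CM factor $K_j$ of $\QQ[\pi]$, and one form of a symplectic group for each real factor.

We use the following classical facts, see \cite[Ch.~5, 6]{PR} and \cite{San,Wei}. Such groups satisfy the Hasse principle for $H^1$. The sets $H^1(\QQ_\ell,I)$ have bounded cardinality. The Tamagawa number $\tau(I)$ is at most $2^g$.

Say that two principally polarised varieties are equivalent if some quasi-isogeny between them matches the polarisations exactly. The equivalence classes with Weil polynomial $f$ inject into $H^1(\QQ,I)$. Their images are trivial at infinity by positivity, and at every $\ell\notin\Sigma$ by the above classification of lattices. Hence there are $\ll q^\eps$ equivalence classes. The groups $\Aut(A',\lambda')$ have bounded order. It is thus enough to bound the mass $\mathfrak m=\sum|\Aut(A',\lambda')|^{-1}$ of the equivalence class of $(A,\lambda)$.

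\medskip\noindent{\it The mass formula.} Let $\mathscr X_\ell$ be the set of self-dual lattices of $V_\ell$ stable under $\pi$, and hence under its adjoint $q/\pi$. The equivalence class of $(A,\lambda)$ is the quotient by $I(\QQ)$ of the restricted product of the $\mathscr X_\ell$. The stabilisers are the automorphism groups.

The form $\tr(YY'\mid V_\ell)$ on the Lie algebra of $I$ is rational, nondegenerate and independent of $\ell$. For every place $v$, let $\mu_v$ be the Haar measure on $I(\QQ_v)$ given by the density $|\det(\tr Y_iY_j)|_v^{1/2}$. Let $L(s)=\prod_\ell L_\ell(s)$ be the product of the $L$-functions of the quadratic extensions $K_j/K_j^+$, where $K_j^+$ is the real subfield of $K_j$. By the product formula, the Tamagawa measure of $I$ is $L(1)^{-1}\mu_\infty\prod_\ell L_\ell(1)\mu_\ell$. Therefore
\begin{equation}\label{eq:mass}
\mathfrak m=\frac{\tau(I)\,L(1)}{\mu_\infty(I(\RR))}\;\prod_\ell\frac{O_\ell}{L_\ell(1)}\;,\qquad\text{where }\;O_\ell=\sum_{\Lambda\in I(\QQ_\ell)\bs\mathscr X_\ell}\frac1{\mu_\ell(\operatorname{Stab}\Lambda)}\;.
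\end{equation}

The group $I(\RR)$ with its trace form has only finitely many possible isomorphism types, so that $\mu_\infty(I(\RR))\gg1$. The fields $K_j$ have bounded degree, and their discriminants are bounded by a power of $q$. Hence $L(1)\ll q^\eps$.

If $\ell\notin\Sigma$, then $\mathscr X_\ell$ is a single orbit. The stabiliser is the group of integral points of a reductive model of $I$, on whose Lie algebra the trace form is unimodular. The formulas for the orders of the finite classical groups give $O_\ell/L_\ell(1)=1+O(\ell^{-2})$. The product of these factors is bounded.

If $\ell\in\Sigma$, then $L_\ell(1)^{-1}\ll1$. Endow $G(\QQ_\ell)=\Sp(V_\ell)$ with the measure $\mu_G$ given by the trace form, so that $\mu_G(G(\ZZ_\ell))\gg1$. The group $G(\QQ_\ell)$ is transitive on self-dual lattices. Hence $\mu_G(G(\ZZ_\ell))\,O_\ell$ is the measure of
$$
\{x\in I(\QQ_\ell)\bs G(\QQ_\ell)\;:\;x^{-1}\pi x\in M_{2g}(\ZZ_\ell)\}
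$$
for the quotient measure. On the orbit of $\pi$, this quotient measure is $|D|_\ell^{-1/2}|\omega|$. Theorem \ref{theo:local} gives
$$
O_\ell\ll|D|_\ell^{-1/2}\,|q|_\ell^{-d/2}\,|\Delta|_\ell^{-\eps}\;.
$$
The numbers $D$, $q$ and $\Delta$ are units outside $\Sigma$. By \eqref{eq:mass}, the product formula and \eqref{eq:archimedean}, we obtain $\mathfrak m\ll q^\eps\,|D|_\infty^{1/2}\,q^{d/2}\ll q^{d/2+\eps}$.
\cqfd

\section{Counting split abelian varieties}\label{sect:split}

In this section, we prove the lower bound and deduce the results of the Introduction. The class number argument follows \cite{How2} and \cite[\S 3]{ShTs}, which consider simple varieties.

\begin{prop}\label{prop:lower}
Let $1\leq k\leq g-1$. If $q$ is large enough, there are $\gg q^{d-k(g-k)/2-\eps}$ ordinary elements of $\A_q$ with an abelian subvariety of dimension $k$.
\end{prop}

\dem Let $H=2\sqrt q$, and fix disjoint nondegenerate compact intervals $J_1,\dots,J_g$ in $(-1,1)$. Consider the pairs of monic integral polynomials $(h_1,h_2)$, of degrees $k$ and $g-k$, such that $h_1$ has a root in $HJ_i$ for each $i\leq k$ and $h_2$ has a root in $HJ_i$ for each $i>k$. These conditions hold on a box of coefficients, whose side for the $i$-th coefficient of either polynomial has length $\asymp H^i$. This box contains $\asymp H^{d-k(g-k)}$ pairs.

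At least a proportion $\frac14-o(1)$ of these pairs have both constant terms prime to $p$. By Proposition \ref{prop:symmetric} (1) and Lemma \ref{lem:norm}, all but a proportion $o(1)$ of the pairs satisfy the following conditions:
\begin{itemize}
\item $h_1$ and $h_2$ are irreducible;
\item with $P_j=P(h_j)$, none of $P_1$, $P_2$, $P_1P_2$ is a square in $\QQ$.
\end{itemize}
For such a pair with constant terms prime to $p$, let $h=h_1h_2$. Then $f=x^gh(x+q/x)$ is a squarefree ordinary Weil polynomial. Every abelian variety with Weil polynomial $f$ has an abelian subvariety of dimension $k$. Distinct pairs give distinct $f$. It is hence enough to construct $\gg H^{d-\eps}$ elements of $\A_q$ with Weil polynomial $f$.

Let $K=\QQ[x]/(f)=K_1\times K_2$, a product of two CM fields. Let $\pi$ be the class of $x$, let $y=\pi+\bar\pi$ and $K^+=\QQ[y]$. Consider the orders
$$
R^+=\ZZ[y]\qquad\text{and}\qquad R=\ZZ[\pi,\bar\pi]=R^+[\pi]\;.
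$$
The trace dual of $R$ is $\vartheta^{-1}R$, where $\vartheta=(\pi-\bar\pi)h'(y)$ is purely imaginary.

We use the theory of Deligne and Howe \cite{Del}, \cite[\S 4]{How1}. Distinct classes $[\ia]\in\Pic R$ define nonisomorphic ordinary abelian varieties with Weil polynomial $f$. There is a CM type $\Phi$ of $K$ such that the principal polarisations of the variety defined by $\ia$ correspond to the purely imaginary $\xi\in K^\times$ with $\xi\,\ia\,\bar\ia=\vartheta^{-1}R$ and $\operatorname{Im}\phi(\xi)>0$ for all $\phi\in\Phi$. Such a $\xi$ exists if the norm of $\ia$ is generated by an element of $K^+$ with prescribed signs. This holds when $[\ia]$ lies in one particular fibre of the norm map
$$
\Pic R\longrightarrow\Pic^+R^+
$$
to the narrow Picard group.

Let us prove that this map is onto. Let $\chi_j$ be the quadratic character of $K_j/K_j^+$. By class field theory, a character of the cokernel is an id\`ele class character $\chi_1^a\chi_2^b$ of $K^+$, with $a,b\in\{0,1\}$, which is trivial on the units of $R^+\otimes\widehat\ZZ$. In particular, it is trivial on the diagonal copy of $\widehat\ZZ^\times$. Now $K_j$ is obtained from $K_j^+$ by adjoining a square root of $y^2-4q$, whose norm is $P_j$. Hence the restriction of $\chi_1^a\chi_2^b$ to the id\`eles of $\QQ$ is the character of $\QQ\big((P_1^aP_2^b)^{1/2}\big)$. A nontrivial quadratic character of $\QQ$ is ramified at some finite prime. Thus $P_1^aP_2^b$ is a square, and $a=b=0$.

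We have therefore constructed $|\Pic R|/|\Pic^+R^+|\gg|\Pic R|/|\Pic R^+|$ elements of $\A_q$. Recall that
$$
|\Pic R|=|\Pic O_K|\;\frac{[\widehat O_K^\times:\widehat R^\times]}{[O_K^\times:R^\times]}\qquad\text{and}\qquad[\widehat O_K^\times:\widehat R^\times]=[O_K:R]\;q^{o(1)}\;,
$$
and similarly for $R^+$. Since $O_{K^+}^\times$ has bounded index in $O_K^\times$, we have
$$
[O_K^\times:R^\times]\ll[O_{K^+}^\times:(R^+)^\times]\;,
$$
and the regulators of $K_j$ and $K_j^+$ are comparable. The Brauer--Siegel theorem for fields of bounded degree then gives
$$
\frac{|\Pic R|}{|\Pic R^+|}\gg q^{-\eps}\,\Big|\frac{\disc R}{\disc R^+}\Big|^{1/2}=q^{-\eps}\,\big|P(h)\,\disc h\big|^{1/2}\;.
$$
By the choice of the intervals, $|P(h)|\asymp H^{2g}$ and $\disc h\asymp H^{g(g-1)}$. The right hand side is hence $\asymp q^{-\eps}H^d$.
\cqfd

\noindent{\bf Proof of Theorems \ref{theo:main} and \ref{theo:ordinary}.} If $A$ has an abelian subvariety of dimension $k$, then $h_A$ has a factor of degree $k$. By Proposition \ref{prop:symmetric} (1) and Theorem \ref{theo:isogeny}, the number of such elements of $\A_q^*$ is
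$$
\ll q^{\frac{d-k(g-k)}2}\;q^{\frac d2+\eps}=q^{d-\frac{k(g-k)}2+\eps}\;.
$$
Proposition \ref{prop:lower} gives the matching lower bound. In the same way, Proposition \ref{prop:hyperoct} and Theorem \ref{theo:isogeny} show that $\A_q^*$ has $\ll q^{d-(g-1)/2+\eps}$ nongeneric elements. Proposition \ref{prop:lower} with $k=1$ gives $\gg q^{d-(g-1)/2-\eps}$ split ones.

It remains to recall why a generic $A$ is absolutely simple. Otherwise, the Weil polynomial of $A$ over some finite extension is reducible. Then the ratio of two distinct roots $\pi_1,\pi_2$ of $f_A$ is a root of unity. If $\pi_1\neq\bar\pi_2$, some element of $W_g$ fixes $\pi_1$ and sends $\pi_2$ to $\bar\pi_2$. In all cases, $\pi_2/\bar\pi_2=\pi_2^2/q$ is thus a root of unity. Hence $f_A$ has an abelian splitting field, whereas $W_g$ is not abelian.

Finally, the proportions in Theorem \ref{theo:main} follow from $\card\A_p\asymp p^d$.
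\cqfd

\noindent{\bf Proof of Corollary \ref{coro:curves}.} There are $\asymp p^{3g-3}$ curves of genus $g$ over $\FF_p$. By Torelli's theorem (see the appendix of \cite{Lau}), they inject into $\A_p$. By Theorem \ref{theo:main}, the set $\A_p$ has $p^{5+o(1)}$ nongeneric elements if $g=3$, and $p^{17/2+o(1)}$ if $g=4$. This gives the upper bounds.

Let $g=3$. The varieties which are geometrically products of principally polarised varieties form a locus of dimension $4$, and account for $O(p^4)$ elements of $\A_p$. For each of the $p^{5+o(1)}$ remaining split elements, either the variety or its quadratic twist is a Jacobian over $\FF_p$, by the theorems of Oort--Ueno \cite{OU} and Serre \cite{Lau}. Quadratic twisting preserves splitness, and the lower bound follows.
\cqfd

{\small
\begin{thebibliography}{AAGG}
\bibitem[AAGG]{AAGG} J.~Achter, S.~A.~Altu\u g, L.~Garcia, J.~Gordon, {\it Counting abelian varieties over finite fields via Frobenius densities}, Algebra Number Theory 17 (2023).
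\bibitem[AH]{AH} J.~Achter, E.~Howe, {\it Split abelian surfaces over finite fields and reductions of genus-2 curves}, Algebra Number Theory 11 (2017).
\bibitem[ABO]{ABO} T.~Anderson, A.~Bertelli, E.~O'Dorney, {\it Galois groups of reciprocal polynomials and the van der Waerden--Bhargava theorem}, arXiv:2406.18970.
\bibitem[Bha]{Bha} M.~Bhargava, {\it Galois groups of random integer polynomials and van der Waerden's Conjecture}, arXiv:2111.06507.
\bibitem[Cha]{Cha} N.~Chavdarov, {\it The generic irreducibility of the numerator of the zeta function in a family of curves with large monodromy}, Duke Math. J. 87 (1997).
\bibitem[CGH]{CGH} R.~Cluckers, I.~Glazer, Y.~Hendel, {\it A number theoretic characterization of $E$-smooth and (FRS) morphisms}, Algebra Number Theory 17 (2023).
\bibitem[Del]{Del} P.~Deligne, {\it Vari\'et\'es ab\'eliennes ordinaires sur un corps fini}, Invent. Math. 8 (1969).
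\bibitem[EP]{EP} A.~Engler, A.~Prestel, {\it Valued fields}, Springer, 2005.
\bibitem[GL]{GL} S.~Gaussent, P.~Littelmann, {\it LS galleries, the path model, and MV cycles}, Duke Math. J. 127 (2005).
\bibitem[HHM]{HHM} D.~Haskell, E.~Hrushovski, D.~Macpherson, {\it Stable domination and independence in algebraically closed valued fields}, Cambridge Univ. Press, 2008.
\bibitem[How1]{How1} E.~Howe, {\it Principally polarized ordinary abelian varieties over finite fields}, Trans. Amer. Math. Soc. 347 (1995).
\bibitem[How2]{How2} E.~Howe, {\it Variations in the distribution of principally polarized abelian varieties among isogeny classes}, arXiv:2005.14365.
\bibitem[HK]{HK} E.~Hrushovski, D.~Kazhdan, {\it Integration in valued fields}, in Progr. Math. 253, Birkh\"auser, 2006.
\bibitem[KM]{KM} M.~Kapovich, J.~Millson, {\it A path model for geodesics in Euclidean buildings and its applications to representation theory}, Groups Geom. Dyn. 2 (2008).
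\bibitem[Kot]{Kot} R.~Kottwitz, {\it Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. 5 (1992).
\bibitem[Kow1]{Kow1} E.~Kowalski, {\it The large sieve, monodromy and zeta functions of curves}, J. reine angew. Math. 601 (2006).
\bibitem[Kow2]{Kow2} E.~Kowalski, {\it Weil numbers generated by other Weil numbers and torsion fields of abelian varieties}, J. London Math. Soc. 74 (2006).
\bibitem[Lau]{Lau} K.~Lauter, {\it Geometric methods for improving the upper bounds on the number of rational points on algebraic curves over finite fields}, with an appendix by J.-P.~Serre, J. Algebraic Geom. 10 (2001).
\bibitem[MY]{MY} Z.~Y.~Ma, J.~W.~Yap, {\it On the pointwise convergence of the number of abelian varieties over $\FF_p$ with fixed trace}, with an appendix by J.~Achter and J.~Gordon, arXiv:2601.20824.
\bibitem[OU]{OU} F.~Oort, K.~Ueno, {\it Principally polarized abelian varieties of dimension two or three are Jacobian varieties}, J. Fac. Sci. Univ. Tokyo 20 (1973).
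\bibitem[PR]{PR} V.~Platonov, A.~Rapinchuk, {\it Algebraic groups and number theory}, Academic Press, 1994.
\bibitem[Ray]{Ray} M.~Raynaud, {\it Anneaux locaux hens\'eliens}, Lecture Notes in Math. 169, Springer, 1970.
\bibitem[Rob]{Rob} A.~Robinson, {\it Complete theories}, North-Holland, 1956.
\bibitem[San]{San} J.-J.~Sansuc, {\it Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. reine angew. Math. 327 (1981).
\bibitem[Sch]{Sch} W.~Schmidt, {\it Number fields of given degree and bounded discriminant}, Ast\'erisque 228 (1995).
\bibitem[ShTe]{ShTe} S.~W.~Shin, N.~Templier, {\it Sato--Tate theorem for families and low-lying zeros of automorphic $L$-functions}, with appendices by R.~Kottwitz and by R.~Cluckers, J.~Gordon, I.~Halupczok, Invent. Math. 203 (2016).
\bibitem[ShTs]{ShTs} A.~N.~Shankar, J.~Tsimerman, {\it Unlikely intersections in finite characteristic}, Forum Math. Sigma 6 (2018).
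\bibitem[Tat]{Tat} J.~Tate, {\it Endomorphisms of abelian varieties over finite fields}, Invent. Math. 2 (1966).
\bibitem[Tem]{Tem} M.~Temkin, {\it Metrization of differential pluriforms on Berkovich analytic spaces}, in Nonarchimedean and tropical geometry, Springer, 2016.
\bibitem[WM]{WM} W.~Waterhouse, J.~Milne, {\it Abelian varieties over finite fields}, Proc. Sympos. Pure Math. 20 (1971).
\bibitem[Wei]{Wei} A.~Weil, {\it Adeles and algebraic groups}, Progr. Math. 23, Birkh\"auser, 1982.
\end{thebibliography}
}

\end{document}
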